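# Generators and relations for cobordisms of symplectic quotients

Claude

*Autonomous unpublished manuscript*

## Introduction

### Symplectic quotients and their cobordism classes

This paper computes, from data at the fixed points, the cobordism group which contains the symplectic quotients by a torus.

Let $X$ be a compact connected symplectic $2n$-manifold, with a Hamiltonian action of a torus $T$ of dimension $d\ge1$ and moment map $\mu:X\to\mathfrak t^*$. Let $X'\subset X$ be the set of points with finite stabilizer, which we assume nonempty. For a regular value $p$, the level set $\mu^{-1}(p)$ lies in $X'$. Its equivariant cobordism class there determines the cohomology pairings on the quotient $\mu^{-1}(p)/T$.

Martin [Ma1, theorem C] proved that this class is an integer combination of *towers*. A tower $S(F,L)$ is a fibre product of $d$ sphere bundles over a component $F$ of $X^T$, determined by a flag $L$ in $\mathfrak t^*$. More precisely, he defined a module $\mathcal A$ of formal sums and a submodule $\mathcal R$ of wall-crossing relations, and he realized each element of $\mathcal R$ by a cobordism.

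### The scope of this paper

Martin's theorem concerns particular classes, all of codimension $d$, and it passes only from relations to cobordisms. We ask whether *every* class localizes to the fixed points, and what *all* the relations are.

The answer depends on the tangential structure. For a $T$-space $Y$, let $\mathcal O_*(Y)$ be the cobordism group of closed oriented $T$-manifolds $M$ with finite stabilizers, mapped equivariantly to $Y$. Martin's group is $\mathcal O_*(X')$. Let $\mathcal U_*(Y)$ be the unitary version, in which $TM\oplus\mathbb R^k$ carries an invariant complex structure, with $T$ acting trivially on $\mathbb R^k$. Level sets and towers are unitary in this sense. Finally, let $H_*^T(Y)$ be rational Borel homology.

### The main results of this paper

Let $h_*$ denote any one of $\mathcal U_*$, $\mathcal O_*[\frac12]$ and $H^T_*$.

**Theorem A.**

1. *Every class, in every dimension, localizes to the towers. That is, the map*
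$$\rho:\bigoplus_{F,L}h_*(S(F,L))\longrightarrow h_*(X')$$
*is surjective.*
2. *The map $h_*(X')\to h_*(X)$ is injective.*
3. *There is an isomorphism $\mathcal U_*(X')\cong\bigoplus_F MU_*(F)\otimes_{MU_*}P_F$, where each $P_F$ is a free $MU_*$-module concentrated in degrees congruent to $d$ modulo $2$.*

The unitary statements are integral. They need no assumption on the stabilizers or on torsion in the cohomology of $X^T$. In the oriented statement the prime $2$ must be inverted: part 1 fails for $\mathcal O_*$ already for a circle acting on $S^2\times S^2$ (example 8.2).

In section 1 we define two kinds of *relation manifold*, whose ends are towers. A local one arises by forgetting one subspace of a flag. A global one arises from a component of the fixed set of a subtorus of codimension one.

**Theorem B.** *The kernel of $\rho$ is generated by the relations which hold in the individual local and global relation manifolds.*

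For Martin's classes we obtain an integral oriented result. Let $\mathcal C\subset\mathcal O_{2n-d}(X')$ be the subgroup generated by the towers themselves. We take $\mathcal A$ and $\mathcal R$ as in [Ma1, §10], and recall them in section 6.

**Theorem C.**

1. *The group $\mathcal C$ is free abelian, and the standard towers (definition 1.3) form a basis. So each $[\mu^{-1}(p)]$ is a unique integer combination of standard towers. The rank is $\sum_F\operatorname{nbc}(F)$, where $\operatorname{nbc}(F)$ counts the no-broken-circuit bases of $\mathfrak t^*$ among the positive weights at $F$. Defining relations for $\mathcal C$ are that the ends of each relation manifold sum to zero.*
2. *An element of $\mathcal C$ is zero if and only if every class in $H_T^*(X;\mathbb Q)$ integrates to zero over its quotient.*
3. *Martin's conjecture holds: for each $0\le i\le d$, the module $\mathcal A/\mathcal R$ is generated by the image of $\mathcal A_i$.*
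4. *If $\mu$ is separated (definition 6.3), then $\mathcal A/\mathcal R\to\mathcal C$ is an isomorphism. Thus the converse of Martin's theorem holds, and the classes $[\mu^{-1}(p)]$ generate $\mathcal C$.*

Without separation the converse can fail (example 8.3). Our last result concerns nonabelian groups.

**Theorem D.** *Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group of order $w$, and let $X$ be a compact Hamiltonian $G$-manifold. Let $M\to X$ be an equivariant map from a closed oriented $G$-manifold whose stabilizers are finite and conjugate into $T$. Then, for some $k$, the union of $(2w)^k$ copies of $M$ is cobordant, through $G$-manifolds over $X$ with finite stabilizers, to a manifold $G\times_TN$ with $N$ mapping to $X^T$.*

The condition on stabilizers cannot be dropped, even when $M$ is the zero set of the moment map (example 8.4).

### Overview of the paper

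Section 1 gives the definitions. Section 2 shows that relative classes on a tower lift to absolute ones. Section 3 cuts $X'$ into strata, each transverse to a piece of a tower. Together these give theorem A (section 4). A straightening procedure then gives theorems B and C (sections 5 and 6). Theorem D is proved in section 7, and section 8 contains the examples. The appendix constructs a transfer, which we use to pass from unitary to oriented cobordism and from $T$ to $G$.

### Relationship to other results

Besides [Ma1], the closest results are the linearization theorems of Ginzburg, Guillemin and Karshon [GGK1, GGK2, Ka], and the cohomological formulae of Jeffrey–Kirwan [JK] and Guillemin–Kalkman [GK]. These localize quotients defined by a moment map or an abstract moment map. They do not treat arbitrary classes in $X'$, or determine all the relations. Theorem D is a cobordism counterpart of the abelianization in [Ma2].

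For rational homology, theorem A is close to the results of Duflot [Du] and to the exactness of the Atiyah–Bredon sequence (see [AFP]), and we claim no novelty in that case. Pomerleano and Teleman [PT] split the Kirwan map in Borel equivariant $MU$-theory, after inverting the orders of stabilizers. We use geometric cobordism, which retains the stabilizers, and in the unitary case we invert nothing.

No-broken-circuit bases govern residues for linear actions [Sz, DP], and theorem C(1) is a global analogue. For matroids and face posets of general torus actions, see [AC, AMS].

Several tools are borrowed. The use of closed manifolds transverse to Morse strata goes back to Bott and Samelson [BS], and our ordering of strata is the lexicographic shelling of a matroid [Bj]. The essential input from cobordism theory is the evenness theorem of Ossa, Löffler and Comezaña (fact 2.2). The appendix combines the Becker–Gottlieb transfer [BG] with Wasserman's approach to transversality [Wa].

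### Notation and conventions

Sections 1–5 use neither the symplectic form nor compactness. Theorems A and B hold under the following hypothesis.

> **(H)** $X$ is a $T$-manifold with an invariant Morse–Bott function $f$, proper and bounded below, whose critical set is $X^T$.

In the compact Hamiltonian case we take $f=\langle\mu,\xi\rangle$ with $\xi\in\mathfrak t$ generic.

Each $h_*$ is an equivariant homology theory with compact supports. A class is *carried by* $Z$ if it lies in the image of $h_*(Z)$. We write $S(V)$ for a sphere bundle of small radius in $V$. Products of bundles are fibre products, and tuples are ordered lexicographically.

## 1. Towers and the relations between them

### 1.1 The Morse function

Order the components of $X^T$ so that $f$ is nondecreasing. The equivariant Morse lemma [Wa] identifies a neighbourhood of $F$ with the chart
$$\{|v^-|<\delta,\ |v^+|<\delta\}\subset\nu F=\nu^-\oplus\nu^+,$$
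in which $f=f(F)-|v^-|^2+|v^+|^2$. Choose an invariant metric which is standard in these charts. Let $X_F$ be the set of points flowing down to $F$. We use the following standard properties.

**Fact 1.1.** The set $X_F$ is a submanifold which meets the chart in $\nu^+$, and the flow identifies it equivariantly with $\nu^+$. The union $X_{\le F}=\bigcup_{F'\le F}X_{F'}$ is open. Points of the chart with $v^-\ne0$ lie in $X_{<F}$.

A real isotypic bundle for a nontrivial representation of $T$ admits a complex structure. So we can write
$$\nu F=E_1\oplus\dots\oplus E_m,$$
where $T$ acts on the nonzero complex bundle $E_e$ by a single weight $\alpha_e\neq0$. Weights may repeat. We list the summands of $\nu^-$ first, and call their indices *negative*. The remaining summands make up $\nu^+$, and we call their indices and weights *positive*.

The *support* of $v\in\nu F$ is $\{e:v_e\ne0\}$. The stabilizer of $v$ is finite exactly when the weights in its support span $\mathfrak t^*$.

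### 1.2 Towers

**Definition 1.2.** A *flag at $F$* is a chain $0=L_0\subset L_1\subset\dots\subset L_d=\mathfrak t^*$, where $L_j$ has dimension $j$ and is spanned by weights at $F$. Put
$$V_j=\bigoplus_{\alpha_e\in L_j\setminus L_{j-1}}E_e,\qquad S(F,L)=S(V_1)\times\dots\times S(V_d)\subset X'.$$

These are the manifolds of [Ma1, §8], where the flag is recorded by its annihilating subtori.

**Definition 1.3.** A *basis at $F$* is a tuple of indices $c=(c_1,\dots,c_d)$ whose weights are independent. It determines the flag $L(c)$ with $L_j=\langle\alpha_{c_1},\dots,\alpha_{c_j}\rangle$. Put
$$A_j=\bigoplus_{E_e\subset V_j,\ e\le c_j}E_e,\qquad B_j=\bigoplus_{E_e\subset V_j,\ e<c_j}E_e,\qquad Z_{F,c}=\prod_jS(A_j)\subset S(F,L(c)).$$
The pair $(F,c)$ is *standard* if $c_1<\dots<c_d$ and $c_1$ is positive.

Each tower $S(F,L)$ equals $Z_{F,c(L)}$, where $c(L)_j$ is the largest index occurring in $V_j$. The tower is *standard* if $(F,c(L))$ is standard.

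### 1.3 The relation manifolds

Fix a flag $L$ at $F$.

**Definition 1.4.** For $1\le j<d$ put $Q=V_j\oplus V_{j+1}$. Let $Q^\circ\subset Q$ consist of the vectors whose support has weights spanning $L_{j+1}/L_{j-1}$. The *local relation manifold* is
$$R=Q^\circ\times\prod_{i\ne j,j+1}S(V_i).$$
Its *ends* are the towers $S(F,L')\subset R$, where $L'_i=L_i$ for $i\ne j$.

**Definition 1.5.** Let $\tau$ be the subtorus whose Lie algebra is the annihilator of $L_1$. Let $Y$ be the component of $X^\tau$ containing $F$. Sorting the $\tau$-weights by the flag gives $\nu Y=N_2\oplus\dots\oplus N_d$, with $N_j|_F=V_j$. The *global relation manifold* is
$$R=\big(S(N_2)\times\dots\times S(N_d)\big)\big|_{Y\setminus Y^T}.$$
The chain $L$ is a flag at every component $F'$ of $Y^T$. Restricting $R$ to a small sphere bundle around $F'$ in $Y$ gives a copy of $S(F',L)$. These towers are the *ends* of $R$.

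In both cases a tubular neighbourhood embeds $R$ in $X'$, compatibly up to isotopy with the embeddings of its ends. The *relations which hold in $R$* are the elements of the kernel of $\bigoplus_{\text{ends }S}h_*(S)\to h_*(R)$. They lie in $\ker\rho$.

## 2. A lifting property of towers

**Definition 2.1.** Let $F$ be a closed connected manifold with trivial action, and let $L$ be a complete flag in $\mathfrak t^*$. Let $B_j\subset A_j$ be complex $T$-bundles over $F$ with weights in $L_j\setminus L_{j-1}$. We allow $B_j=0$. Put
$$Z=\prod_{j=1}^dS(A_j),\qquad Z^{(j)}=\{v\in Z:\text{the $j$-th factor lies in }B_j\},\qquad Z^-=\bigcup_jZ^{(j)}.$$
We call $(Z,Z^-)$ a *tower pair*. Its *core* is $\prod_jS(B_j^\perp)$.

The complement of the core retracts equivariantly by deformation onto $Z^-$. Definition 1.3 makes each $Z_{F,c}$ into a tower pair.

**Fact 2.2** (Löffler and Comezaña [Co, theorem 5.1]; Ossa [Os] for $V=0$). Let $\Gamma$ be a finite abelian group and $V$ a complex representation of $\Gamma$. Then the geometric unitary bordism $\Omega^{U,\Gamma}_*(DV,SV)$ is a free $MU_*$-module concentrated in even degrees.

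**Proposition 2.3.** *Let $(Z,Z^-)$ be a tower pair.*

1. *The map $h_*(Z)\to h_*(Z,Z^-)$ is surjective.*
2. *Its kernel is generated by classes carried by the $Z^{(j)}$.*
3. *For $h=\mathcal U$ it is split over $MU_*$, and its target is $MU_*(F)\otimes_{MU_*}P$. Here $P$ is the group $\mathcal U_*$ of a fibre of the pair, and is free and concentrated in degrees congruent to $d$ modulo $2$.*

*Proof.* In steps 1–3 we prove parts 1 and 3 for $\mathcal U$. Call a module *pure* if it is free and concentrated in degrees congruent to $d$ modulo $2$.

**Step 1: $F$ is a point.** Choose a complete flag of subrepresentations in each $A_j$, passing through $B_j$. Unions of products of their spheres give a filtration of $Z$ with $Z^-$ as one term. Since $S(A\oplus\mathbb C_\gamma)/S(A)=S(\mathbb C_\gamma)_+\wedge S^A$, each step has the homology of a pair
$$S(\mathbb C_{\gamma_1})\times\dots\times S(\mathbb C_{\gamma_d})\times(DV,SV)\cong T\times_\Gamma(DV,SV).$$
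Here $\gamma_j\in L_j\setminus L_{j-1}$, so $\Gamma=\bigcap_j\ker\gamma_j$ is finite. The group $\mathcal U_*$ of this pair is $\Omega^{U,\Gamma}_{*-d}(DV,SV)$, which is pure by fact 2.2. All boundary maps therefore vanish, and the groups of $Z$, $Z^-$ and $(Z,Z^-)$ are pure.

**Step 2: $F$ is a product $\mathrm{Gr}$ of complex Grassmannians.** Filter by Schubert cells. These have even dimension, so the three groups are again pure. In particular $\mathcal U_*(Z)\to\mathcal U_*(Z,Z^-)$ is surjective. So is the map from $\mathcal U_*(Z,Z^-)$ to the last step of this filtration, which is a copy of $P$.

**Step 3: general $F$.** Classify the isotypic summands of the $B_j$ and $B_j^\perp$ by a smooth map $F\to\mathrm{Gr}$. Then $(Z,Z^-)$ is pulled back from a tautological tower pair $(Z_{\mathrm{Gr}},Z^-_{\mathrm{Gr}})$. A product of unitary groups acts on this pair, commuting with $T$ and acting transitively on $\mathrm{Gr}$.

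Let $z=[M]\in\mathcal U_*(Z_{\mathrm{Gr}},Z_{\mathrm{Gr}}^-)$ and $y=[N]\in MU_*(F)$, with the maps to $\mathrm{Gr}$ smooth. After translating the map on $M$ by a generic unitary element, both $M$ and $\partial M$ are transverse to $N$ over $\mathrm{Gr}$. Put
$$y\cdot z=[N\times_{\mathrm{Gr}}M]\in\mathcal U_*(Z,Z^-).$$
The fibre product is unitary. Indeed its normal bundle in $N\times M$ is pulled back from the tangent bundle of $\mathrm{Gr}$, which is a summand of a trivial complex bundle with trivial action. The construction also applies to cobordisms and to manifolds $N$ with boundary. So, for fixed $z$, it is a natural transformation of homology theories on manifolds over $\mathrm{Gr}$.

When $F$ is a point, $z\mapsto[\mathrm{pt}]\cdot z$ is the surjection onto $P$ from step 2. Choose classes $z_i$ which map to a basis of $P$. The map
$$\bigoplus_iMU_*(F)\to\mathcal U_*(Z,Z^-),\qquad(y_i)\mapsto\sum_i y_i\cdot z_i,$$
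is an isomorphism for a point. By induction on handles and the five lemma, it is an isomorphism for $F$. By step 2 each $z_i$ lifts to $\mathcal U_*(Z_{\mathrm{Gr}})$. The same formula, applied to the lifts, gives the splitting.

**Step 4: the other theories.** The natural map $\mathcal U_*[\frac12]\to\mathcal O_*[\frac12]$ is surjective by corollary A.3. The map $\mathcal U_{*+d}\otimes\mathbb Q\to H_*^T$, given by $[M]\mapsto[M/T]$, is also surjective, because free manifolds already give the $MU$-homology of the Borel construction. Part 1 follows for both theories.

**Step 5: the kernel.** Put $K_j=Z^{(1)}\cup\dots\cup Z^{(j)}$. Suppose $z\in h_*(Z)$ vanishes in $h_*(Z,K_j)$. By excision, its image in $h_*(Z,K_{j-1})$ comes from $h_*(Z^{(j)},Z^{(j)}\cap K_{j-1})$. This is again a tower pair, so the class lifts to $h_*(Z^{(j)})$. Subtracting the lift makes $z$ vanish in $h_*(Z,K_{j-1})$. Descending from $j=d$ to $j=1$ proves part 2. ∎

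## 3. Stratifying the locally free locus

**Definition 3.1.** A *tower stratification* of a $T$-manifold $U$ is a partition into invariant submanifolds $\Sigma_1,\Sigma_2,\dots$, together with embedded tower pairs $(Z_k,Z_k^-)$, such that:

- $U_k=\Sigma_1\cup\dots\cup\Sigma_k$ is open and contains $Z_k$;
- $Z_k$ meets $\Sigma_k$ transversely, in its core;
- the inclusion of the core in $\Sigma_k$ is an equivariant homotopy equivalence.

**Lemma 3.2.** *For a tower stratification, the following hold.*

1. *There are exact sequences $0\to h_*(U_{k-1})\to h_*(U_k)\to h_*(Z_k,Z_k^-)\to0$.*
2. *The group $h_*(U_k)$ is generated by classes carried by $Z_1,\dots,Z_k$.*
3. *If $z_i\in h_*(Z_i)$ and $z_1+\dots+z_k=0$ in $h_*(U)$, then $z_k$ vanishes in $h_*(Z_k,Z_k^-)$.*

*Proof.* By excision, $h_*(U_k,U_{k-1})$ is the reduced homology of the Thom space of the normal bundle of $\Sigma_k$. By transversality, $h_*(Z_k,Z_k^-)$ is that of its restriction to the core. So inclusion identifies the two groups.

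By proposition 2.3, $h_*(Z_k)$ surjects onto this group. The long exact sequence of $(U_k,U_{k-1})$ therefore breaks up, which gives parts 1 and 2. It also shows that $h_*(U_k)$ injects into $h_*(U)$, which gives part 3. ∎

For $v\in\nu F$ with finite stabilizer, let $\beta(v)$ be the least increasing basis contained in its support. Put $\Sigma_b=\{\beta=b\}$.

**Lemma 3.3.** *As $b$ runs in order through the increasing bases, the $\Sigma_b$ and $Z_{F,b}$ form a tower stratification of the locally free locus of $\nu F$.*

*Proof.* The set $\{\beta\le b\}$ is open, since it is defined by the nonvanishing of components.

The least basis is found by the greedy algorithm. So $\beta(v)=b$ exactly when, for each $j$, we have $v_{b_j}\ne0$, and $v_e=0$ for all $e<b_j$ with $\alpha_e\notin L(b)_{j-1}$. Since $b$ is increasing, this says that
$$\Sigma_b=\{v:\ v_{b_1},\dots,v_{b_d}\ne0,\ \text{and the component of $v$ in }B_1\oplus\dots\oplus B_d\text{ is zero}\}.$$
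Hence $Z_{F,b}$ meets $\Sigma_b$ transversely in its core $\prod_jS(E_{b_j})$, and $\Sigma_b$ deformation retracts onto the core.

Finally, the support of a point of $Z_{F,b}$ contains an index $e_j\le b_j$ from each $V_j$. These indices form a basis. Its increasing rearrangement is termwise at most $b$, so $Z_{F,b}\subset\{\beta\le b\}$. ∎

**Proposition 3.4.** *The manifold $X'$ has a tower stratification whose tower pairs are the $Z_{F,b}$, with $(F,b)$ running in order through the standard pairs.*

*Proof.* Negative indices come first. So the locally free locus of $\nu^+$ is the union of the $\Sigma_b$ with $b_1$ positive. Transport these strata to $X_F\cap X'$ by the flow.

An initial union of strata consists of $X_{<F}\cap X'$ and an open subset of $X_F\cap X'$, so it is open. A point of $Z_{F,b}$ either has $v^-\ne0$ and lies in $X_{<F}$, or lies in $\nu^+$ and has $\beta\le b$. The remaining conditions follow from lemma 3.3. ∎

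## 4. Theorem A: localizing an arbitrary class

Part 1 follows from proposition 3.4 and lemma 3.2(2), because each $Z_{F,b}$ lies in a tower.

For $h=\mathcal U$ the sequences of lemma 3.2(1) split, by proposition 2.3(3). This proves part 3. The module $P_F$ is the sum, over standard $(F,b)$, of the groups of the fibres of $(Z_{F,b},Z_{F,b}^-)$. It depends only on the representations $\nu^\pm$ at a point of $F$.

For part 2 we enlarge $X$. Let $W$ be a complex representation with $W^T=0$. Then $X\times W$ satisfies (H), with the function $f(x)+|u|^2$ for $u\in W$. List the summands of $W$ last. Every standard pair for $X$ is then standard for $X\times W$, with the same tower pair, and the order is preserved.

Write a nonzero class $x\in h_*(X')$ as $z_1+\dots+z_k$, with $z_i\in h_*(Z_i)$ and $k$ minimal. By lemma 3.2(1) and (2), $z_k$ is nonzero in $h_*(Z_k,Z_k^-)$. Lemma 3.2(3), applied to $X\times W$, now shows that
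$$h_*(X')\to h_*((X\times W)')\quad\text{is injective.}\tag{4.1}$$

**Lemma 4.2.** *A compact $T$-manifold $N$ with finite stabilizers maps equivariantly to the locally free locus $W'$ of some representation $W$ with $W^T=0$.*

*Proof.* At an orbit with stabilizer $K$, choose $d$ independent characters $\gamma_j$ which are trivial on $K$. They define a map from a tube around the orbit to $\prod_jS(\mathbb C_{\gamma_j})$. Multiply by an invariant bump function, and take the direct sum over a finite cover. ∎

Suppose $M\to X'$ bounds $\phi:N\to X$, where $N$ has finite stabilizers. Choose $g:N\to W'$ as in the lemma. Then $(\phi,g)$ maps $N$ to $(X\times W)'$. On $M$ it is homotopic to $(\phi,0)$ within $X'\times W$. So (4.1) proves part 2 for both cobordism theories.

For $H_*^T$, take $W$ to be $k$ copies of the standard representation $\mathbb C^d$. The complement of $(X\times W)'$ has codimension at least $2k$. So in any given degree $H_*^T((X\times W)')=H_*^T(X)$ for large $k$, and (4.1) applies again. ∎

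## 5. Theorem B: the relations are complete

Let $\mathcal G$ be the quotient of $\bigoplus h_*(S(F,L))$ by the local and global relations. We regard a class on $Z_{F,c}$ as an element of $\mathcal G$ through the tower $S(F,L(c))$. Let $\mathcal G_{\le(F,c)}$ be the subgroup generated by the classes on all $Z_{F',c'}$ with $(F',c')\le(F,c)$, and define $\mathcal G_{<(F,c)}$ similarly. These subgroups exhaust $\mathcal G$, and each pair has finitely many predecessors.

**Lemma 5.1** (Straightening). *If $(F,c)$ is not standard, then $\mathcal G_{\le(F,c)}=\mathcal G_{<(F,c)}$.*

*Proof.* **Case 1: $c_j>c_{j+1}$ for some $j$.** Inside the local relation manifold for $L(c)$ and $j$, consider
$$R_c=Q^\circ\times\prod_{i\ne j,j+1}S(A_i).$$
The proof of lemma 3.3 uses only the linear algebra of the weights. So it applies to $Q$, with weights read in $L_{j+1}/L_{j-1}$. It gives a tower stratification of $R_c$, indexed by the increasing bases $(a_1,a_2)$ of that plane. The tower pair for $(a_1,a_2)$ has total space $Z_{F,c'}$, where $c'$ is obtained from $c$ by replacing $(c_j,c_{j+1})$ with $(a_1,a_2)$. In this pair we take $B_i=0$ for $i\ne j,j+1$.

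The $Q$-component of each point of $Z_{F,c}$ has an index at most $c_{j+1}$ in its support. So $Z_{F,c}$ lies in the initial union of strata with $a_1\le c_{j+1}$. By lemma 3.2(2), a class on $Z_{F,c}$ is equal in $R_c$ to a sum of classes on manifolds $Z_{F,c'}$ with $c'_j\le c_{j+1}<c_j$. This is a local relation, and each such $c'$ precedes $c$.

**Case 2: $c_1$ is negative.** Let $R\to Y\setminus Y^T$ be the global relation manifold for $L=L(c)$. The flow preserves $Y$. Stratify $R$ by the preimages of the sets $(X_{F'}\cap Y)\setminus F'$, for $F'\subset Y^T$. By fact 1.1 this is a tower stratification. The tower pair at $F'$ is $S(F',L)$, with $B_1=V_1\cap\nu^-$ and the other $B_j$ zero.

At $F$ we have $A_1\subset\nu^-$, so $Z_{F,c}$ lies over $X_{<F}$. By lemma 3.2(2), a class on $Z_{F,c}$ is equal in $R$ to a sum of classes on towers $S(F',L)$ with $F'<F$. This is a global relation. ∎

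*Proof of theorem B.* Suppose a nonzero $x\in\mathcal G$ vanishes in $h_*(X')$. Choose $(F,c)$ minimal with $x\in\mathcal G_{\le(F,c)}$. By lemma 5.1 this pair is standard. By the same lemma, $x$ is the sum of a class $z\in h_*(Z_{F,c})$ and of classes belonging to earlier standard pairs.

Lemma 3.2(3) shows that $z$ vanishes in $h_*(Z_{F,c},Z_{F,c}^-)$. By proposition 2.3(2), it is a sum of classes carried by the $Z_{F,c}^{(j)}$. Each nonempty $Z^{(j)}_{F,c}$ equals $Z_{F,c'}$, where $c_j$ is replaced by the next smaller index in $V_j$. This manifold lies in the same tower, and $c'<c$. Hence $x\in\mathcal G_{<(F,c)}$, a contradiction. ∎

## 6. Theorem C: the classes of symplectic quotients

We return to a compact connected Hamiltonian manifold $X$.

### 6.1 A basis of towers

A tower is a level set of the $d$ functions $(|v_1|^2,\dots,|v_d|^2)$, where here $v_j\in V_j$. We orient it by these functions and the orientation of $X$. For every relation manifold we then have
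$$\sum_{\text{ends }S}[S]=0\quad\text{in }\mathcal O_{2n-d}(X').\tag{6.1}$$

In the global case, remove small tubes around $Y^T$. The result is a compact manifold bounded by the ends, and $|v_1|^2$ increases inwards at each of them.

In the local case, write $Q=\bigoplus Q_k$ according to the lines spanned by the weights in $L_{j+1}/L_{j-1}$. Replace $Q^\circ$ by $S(Q)$ with small tubes around the $S(Q_k)$ removed. The $k$-th boundary piece is isotopic to the end with $V_j=Q_k$, and $|v_{j+1}|^2$ increases inwards there. So in both cases all the ends occur with the same sign.

**Lemma 6.2.** *Let $\mathcal M$ be an abelian group generated by symbols $[F,L]$, one for each tower. Suppose that, for each relation manifold, some sum $\sum\pm[F,L]$ over its ends vanishes. Then the standard symbols generate $\mathcal M$.*

*Proof.* Let $c=c(L)$, and suppose $(F,c)$ is not standard.

If $c_j>c_{j+1}$, use the local relation at $j$. Each other end $L'$ has $V'_j\subset V_{j+1}$. So $c(L')_j\le c_{j+1}<c_j$, and $c(L')<c$.

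If $c_1$ is negative, then $V_1\subset\nu^-$, and $F$ is a local maximum of $f$ on the manifold $Y$ of definition 1.5. A component of a moment map on a compact connected manifold has only one locally maximal critical component [At]. So all other ends of the global relation manifold lie at earlier components.

Induction on $(F,c)$ completes the proof. ∎

*Proof of parts 1 and 2.* A standard tower is one of the $Z_k$ of proposition 3.4. Its quotient is a closed oriented orbifold, and $Z_k\setminus Z_k^-$ is open and nonempty. So its fundamental class is nonzero in $H_*^T(Z_k,Z_k^-)$.

By lemma 3.2(3), the standard towers are linearly independent in $H_*^T(X')$. By theorem A(2) they remain independent in $H_*^T(X)$. Lemma 6.2 shows that they generate the group presented by (6.1). That group is therefore isomorphic to $\mathcal C$, is free on the standard towers, and injects into $H^T_{2n-2d}(X)$. The last statement is dual to part 2.

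Standard towers at $F$ correspond to increasing positive bases $b$ in which each $b_j$ is the largest index with weight in $\langle\alpha_{b_1},\dots,\alpha_{b_j}\rangle$. These are the no-broken-circuit bases for the reversed order [Bj]. ∎

### 6.2 The module of relations

A *face* is a component $Y$ of some $X^\tau$, with $\tau$ a subtorus, on which $T/\tau$ has generically finite stabilizers. Its *rank* is $d-\dim\tau$. Its *hull* is the affine span of $\mu(Y)$, a translate of $\operatorname{Lie}(\tau)^\perp$. There are finitely many faces. The critical values of $\mu|_Y$, viewed as a map to the hull, lie in the images of smaller faces.

**Definition 6.3.** The moment map is *separated* if distinct components of $X^T$ have distinct images, and distinct faces of rank one with the same hull have disjoint images.

We recall [Ma1, §10] in our notation. The module $\mathcal A$ is generated by pairs $(L_{\ge j},q)$. Here $L_{\ge j}=(L_j\subset\dots\subset L_d)$ is a partial flag of rational subspaces with oriented successive quotients. The point $q$ is a regular value on each face with hull $q+L_j$.

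Each pair defines a closed submanifold of $X'$ of codimension $d$, and pairs which define the empty manifold are set to zero. For $j=d$ the manifold is $\mu^{-1}(q)$. For $j=0$ it is the union of the towers $S(F,L)$ with $\mu(F)=q$. The submodule $\mathcal A_i$ is spanned by the pairs with $j=d-i$.

Consider a path from $q_0$ to $q_1$ in a translate of $L_j$, transverse to $\mu$ on the faces with that hull. It gives the generator
$$-(L_{\ge j},q_0)+(L_{\ge j},q_1)+\sum(L_{\ge j-1},r)$$
of $\mathcal R$. The sum is over the crossings $r$ with images of faces of rank $j-1$. The subspace $L_{j-1}$ is the direction of the face, and the path orients $L_j/L_{j-1}$.

**Fact 6.4** ([Ma1, theorem C and its proof, and §10]). The module $\mathcal A/\mathcal R$ is generated by $\mathcal A_d$. Sending a pair to its suitably oriented manifold defines a homomorphism $\mathcal A/\mathcal R\to\mathcal C$.

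*Proof of part 3.* Fix $v\in\mathfrak t^*$ and an oriented complete rational flag $L$. Choose positively oriented vectors $u_j\in L_j\setminus L_{j-1}$, and numbers $1\gg\epsilon_1\gg\dots\gg\epsilon_d>0$. Consider a point
$$r=v\pm\epsilon_1u_1\pm\dots\pm\epsilon_{j-1}u_{j-1}.$$
Every hull passing sufficiently near $r$ contains $r$, and hence, by induction on $j$, contains $v+L_{j-1}$. So the segment from $r-\epsilon_ju_j$ to $r+\epsilon_ju_j$ is a transverse path in $v+L_j$. The only smaller hull it can cross is $v+L_{j-1}$. Thus, in $\mathcal A/\mathcal R$,
$$[L_{\ge j-1},r]=[L_{\ge j},r-\epsilon_ju_j]-[L_{\ge j},r+\epsilon_ju_j].\tag{6.5}$$

Applying this for $j=1,\dots,d-i$ expresses $[L,v]$ as a signed sum of $2^{d-i}$ elements of $\mathcal A_i$. Fact 6.4 completes the proof. ∎

Equation (6.5) also shows that, at these points, reversing the orientation of one quotient of the flag changes the sign of the class.

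*Proof of part 4.* By separation, each generator of $\mathcal A_d$ represents a single tower. We check the hypothesis of lemma 6.2 for $\mathcal A/\mathcal R$.

For a global relation manifold over $Y$, take a segment in the hull of $Y$ which is slightly longer than $\mu(Y)$. By separation, its endpoints define empty manifolds, and its crossings give exactly the ends.

For a local relation manifold at $F$ with index $j$, put $v=\mu(F)$ and take $r$ as above. Choose a plane complementary to $L_{j-1}$ in $L_{j+1}$. Take a small circle centred at $r$ and parallel to this plane, regarded as two transverse paths.

The only smaller hulls met by the circle are of the form $v+L'_j$, with $L_{j-1}\subset L'_j\subset L_{j+1}$. It crosses each at two points $r\pm\epsilon u$, in opposite directions. By (6.5), the resulting relation reads
$$\sum_{L'_j}\pm[L'_{\ge j-1},r]=0.$$
Using translates of one circle, we obtain signs independent of $r$. Applying (6.5) at the levels below $j$ gives $\sum\pm[L',v]=0$. By separation, the nonempty terms are exactly the ends.

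So the standard towers generate $\mathcal A/\mathcal R$. They map to a basis of $\mathcal C$, and hence the map is an isomorphism. The last assertion is part 3 with $i=0$. ∎

## 7. Theorem D: nonabelian groups

By proposition A.2, in case (b), some multiple $(2w)^k[M]$ is represented by a manifold which maps equivariantly to $G/T$. This manifold has the form $G\times_TN_0$, where $N_0$ is a closed oriented $T$-manifold over $X$ with finite stabilizers.

By lemma 4.2, the map $N_0\to X$ lifts to $(X\times W)'$ for some $W$. Apply theorem A(1) to $X\times W$. It shows that some $2^l[N_0]$ is represented by a manifold $N$ whose components map to towers. The map from a tower to $X$ is equivariantly homotopic to its projection to $X^T$. Applying $G\times_T(-)$ to the resulting cobordism proves the theorem. ∎

## 8. Examples: a calculation and three counterexamples

**Example 8.1.** Let $X$ be the manifold of $3\times3$ Hermitian matrices with eigenvalues $0,1,4$, as in [Ma1, §1]. Its moment map is separated, and its moment hexagon has seven chambers.

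The minimum of $f$ has three pairwise independent positive weights, so $\operatorname{nbc}=2$ there. Two fixed points have two positive weights, and contribute $1$ each. The others contribute nothing. So the seven symplectic quotients generate a free abelian group of rank $4$.

**Example 8.2: the prime 2 must be inverted.** Let $T=S^1$ act on $X=\mathbb{CP}^1\times\mathbb{CP}^1$ by $t(z_1,z_2)=(tz_1,t^2z_2)$. Given $M^7\to X'$, make $1$ a regular value of the invariant function $|z_1|$ on $M$, and divide the level set by $T$. The action on this level set is free. We obtain a homomorphism
$$I:\mathcal O_7(X')\to\Omega_5^{SO}=\mathbb Z/2.$$
It vanishes on classes carried by towers, since $z_1$ is near $0$ or $\infty$ there.

The group $\Omega_5^{SO}$ is generated by the Dold manifold $D=(S^1\times\mathbb{CP}^2)/((u,y)\sim(-u,\bar y))$. It has the orientation-reversing involution $\sigma(u,y)=(\bar u,y)$. Let $-1\in T$ act on $D\times\mathbb{RP}^1$ by $(p,x)\mapsto(\sigma p,-x)$. This preserves orientation, so we have an oriented $7$-manifold and an equivariant map
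$$M=T\times_{\{\pm1\}}(D\times\mathbb{RP}^1)\to X',\qquad[t,p,x]\mapsto(tx,t^2).$$
The level set $|x|=1$ is $T\times D$, so $I[M]=[D]\ne0$. Thus no odd multiple of $[M]$ localizes.

The phenomenon used here, that torsion classes bound after induction to oriented involutions, is due to Rosenzweig [Ro]; see also [AB].

**Example 8.3: separation cannot be dropped.** Let $T^2$ act on $(S^2)^3$ through the characters $e_1$, $e_2$ and $e_1+e_2$. Choose the moment images of the factors to be $[0,2e_1]$, $[0,e_2]$ and $[0,e_1+e_2]$. Two faces of rank one then have the overlapping images $[0,2]\times\{1\}$ and $[1,3]\times\{1\}$.

Let $L_1$ be horizontal. By (6.1), one of the two elements $[L,(0,1)]\pm[L,(2,1)]$ maps to zero in $\mathcal C$. We show that neither is zero in $\mathcal A/\mathcal R$.

Let $\Delta$ be the triangle with vertices $(0,0)$, $(0,1)$ and $(1,1)$. Define $\phi$ on regular values to be the indicator function of $\Delta$. Extend it to the other pairs by taking jumps, and jumps of jumps, with the signs in (6.5).

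The sides of $\Delta$ lie in images of faces. Each vertex is the image of a fixed point which has weights along both adjacent sides. So $\phi$ vanishes on empty pairs, and by construction it vanishes on $\mathcal R$. But $\phi[L,(0,1)]=\pm1$, while $\phi[L,(2,1)]=0$.

**Example 8.4: the condition on stabilizers in theorem D cannot be dropped.** Let $G=SO(3)$ act on $\mathbb{CP}^3$, viewed as the space of unordered triples of points on $S^2$. The zero set of the moment map consists of the equilateral triangles on great circles, so it is $G/S_3$.

In an oriented $4$-dimensional $G$-manifold with finite stabilizers, each stabilizer preserves the orientation of a one-dimensional slice. So it acts trivially on the slice, and the orbit type is locally constant. The signed number of orbits of type $G/S_3$ is therefore a cobordism invariant of $3$-manifolds. It vanishes on every $G\times_TN$, whose stabilizers are cyclic. So no nonzero multiple of $G/S_3$ localizes.

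## Appendix A. A transfer for locally free actions

Let a compact connected Lie group $G$ act with finite stabilizers on a compact manifold $M$. Let $\pi:Z\to M$ be an equivariant fibre bundle with closed fibres, and let $T^v$ be its vertical tangent bundle, with an invariant metric. The *moving part* of $T^v_z$ is the orthogonal complement of the vectors fixed by $G_z$.

Call an invariant section $s$ of $T^v$ *good* if it is transverse to zero and, at each zero, its vertical derivative $A$ satisfies $\langle Au,u\rangle>0$ for all nonzero $u$ in the moving part.

**Lemma A.1.** *Good sections exist, and a good section over $\partial M$ extends to one over $M$. The zero set $\widehat M$ of a good section has an equivariant isomorphism*
$$T\widehat M\oplus\mathbb R^k\cong\pi^*TM\oplus\mathbb R^k.$$

*Proof.* The set of points at which a section is good is open, because stabilizers and moving parts can only shrink near a given point. We treat the orbit type strata of $Z$ in order of decreasing stabilizer, leaving a given section unchanged on a collar.

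Suppose $s$ is good near the earlier strata. On the next stratum $Z_{(K)}$ it takes values in the fixed part of $T^v$. So it descends to a section of a vector bundle over the manifold $Z_{(K)}/G$. Perturb this section, away from the earlier strata, to be transverse to zero, and extend the perturbation invariantly.

The moving part of $T^v$ injects into the normal bundle of $Z_{(K)}$. A tubular neighbourhood therefore gives an invariant vertical field $r$ which vanishes on $Z_{(K)}$, and whose vertical derivative there is the projection onto the moving part.

The zeros on $Z_{(K)}$ at which positivity fails form a compact set. Add a large multiple of $\chi r$ to $s$, where $\chi\ge0$ is an invariant cutoff function which equals $1$ on that set and vanishes near the earlier strata. Now positivity holds at every zero on $Z_{(K)}$. The derivative of $s$ surjects onto both the fixed and the moving parts, so $s$ is good there.

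For the last statement, write the derivative along $\widehat M$ as $(A,B):T^v\oplus\pi^*TM\to T^v$. The maps $A_t=(1-t)A+t\,\mathrm{id}$ are invertible on moving parts for $0\le t\le1$. Fixed vectors extend to invariant sections. So by compactness there is an equivariant bundle map $\sigma:\mathbb R^k\to T^v$ such that every $(A_t,\sigma)$ is surjective. The piecewise linear path
$$(A,B,0),\quad(A,B,\sigma),\quad(A,0,\sigma),\quad(\mathrm{id},0,\sigma),\quad(\mathrm{id},0,0)$$
consists of surjections $T^v\oplus\pi^*TM\oplus\mathbb R^k\to T^v$. The kernels at its two ends are the required bundles. ∎

We use two choices of $Z$ for an oriented manifold $M$ of dimension $m$. In each, $e$ denotes the Euler characteristic of the fibre.

**(a)** Take $G=T$, and fix $N$ with $2N\ge m+2$. Let $Z$ be the bundle of orthogonal complex structures on $TM\oplus\mathbb R^{2N-m}$ which are compatible with the orientation. The fibre is $SO(2N)/U(N)$, and $e=2^{N-1}$. By lemma A.1, $\widehat M$ is unitary.

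**(b)** Take $Z=M\times G/T$, so that $e=w$.

Both choices extend over cobordisms. So $[M]\mapsto[\widehat M]$ defines an endomorphism $\psi$ of the cobordism group of oriented $m$-dimensional $G$-manifolds with finite stabilizers over any $G$-space $Y$.

**Proposition A.2.** *Let $x=[M\to Y]$. In case (b), assume that the stabilizers of $M$ are conjugate into $T$. Then $2^k(\psi-e)^kx=0$ for some $k$. In particular, $(2e)^kx$ lies in the image of $\psi$.*

*Proof.* Let $\mathcal F$ be the family of subgroups of stabilizers of $M$. We use induction on the finite number of conjugacy classes in $\mathcal F$.

Choose $K$ maximal in $\mathcal F$. The *$K$-data* of $M$ consist of the closed stratum $M_{(K)}$, its equivariant normal bundle, the orientation of the total space of this bundle, and the map to $Y$. If these data bound, we can attach the disc bundle of their null-cobordism to $M\times[0,1]$, as in [CF]. This makes $M$ cobordant to a manifold with stabilizers in $\mathcal F\setminus(K)$. So it is enough to show that the $K$-data of $2(\psi-e)^kx$ bound for some $k$.

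Let $P$ be a component of the closed manifold $M_{(K)}/G$. The stable cohomotopy ring $\pi^0(P)$ is the cobordism ring of maps $P'\to P$ covered by a stable isomorphism of tangent bundles. Its product is the transverse fibre product, and its elements of degree zero are nilpotent. Each element of the ring gives new $K$-data by pullback.

The $K$-data of $\widehat M$ over $P$ arise in this way from an element $c\in\pi^0(P)$. This element is the zero set of the induced vertical field on the bundle over $P$ whose fibre is $Z_y^K$, where $G_y=K$. The normal data are pulled back because $A$ is positive on moving parts. By the Poincaré–Hopf theorem, $c$ has degree $\chi(Z_y^K)$.

Over $\widehat M_{(K)}$, the bundle assigned to $\widehat M$ is the pullback of the bundle assigned to $M$. In case (b) this is clear. In case (a) it holds because a stable isomorphism of tangent bundles is realized after adding $\mathbb R^2$. Consequently the $K$-data of $(\psi-e)^kx$ over $P$ arise from $(c-e)^k$.

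Suppose $K$ acts on $Z_y$ through a torus of the structure group. Then $Z_y^K$ and $Z_y$ have the same fixed points under that torus, so $\chi(Z_y^K)=e$. Hence $c-e$ is nilpotent, as required.

This covers case (b). It also covers case (a), unless some nontrivial real character of $K$ has odd multiplicity in $T_yM$. In that event, multiplication by $-1$ on its isotypic bundle reverses the orientation of the $K$-data and of all their pullbacks. So twice these data bound. ∎

**Corollary A.3.** *The map $\mathcal U_*[\frac12]\to\mathcal O_*[\frac12]$ is surjective on every $T$-space, and on every tower pair.*

*Proof.* For spaces, use case (a) of proposition A.2. For a tower pair, the relative group is naturally a quotient of the group of the space $Z/Z^-$. ∎
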